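\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
\newtheorem*{theoetoile}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[pro]{Definition}
\newtheorem{rem}[pro]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\SD}{\mathcal{SD}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\hei}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Kitt}{Kitt}

\title{Koszul boundaries and residual intersections}
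\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Chardin, Na\'eliton and Tran on the Cohen-Macaulayness and the canonical module of a residual intersection $J=\ia:I$, and on the duality between the symmetric powers of $I/\ia$. Cohen-Macaulayness follows from the depth lemma, applied to a filtration of the boundaries of a single Koszul complex. This argument needs only the sliding depth condition, in place of $\SD_1$, and so it also settles the remaining case of a question of Huneke and Ulrich. The canonical modules are read off from the last map of an explicit complex made of the same boundaries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Residual intersections go back to Artin and Nagata \cite{AN72}. They extend linkage to pairs of schemes of different codimensions: one cuts a scheme containing $X$ by $s$ equations, and asks that what remains after removing $X$ has codimension at least $s$. In algebraic terms, the definition reads as follows.

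\begin{defi}
Let $I$ be an ideal of height $g$ in a Noetherian ring $R$ and let $s\geq g$. A proper ideal $J$ is an \emph{$s$-residual intersection} of $I$ if $\hei(J)\geq s$ and $J=\ia:I$ for an ideal $\ia=(a_1,\ldots,a_s)\subset I$. It is \emph{geometric} if $\hei(I+J)>s$, and \emph{arithmetic} if $I/\ia$ is cyclic locally at every prime of height at most $s$.
\end{defi}

The hypotheses that make $R/J$ Cohen-Macaulay are usually put on the Koszul homology $H_j$ of a set of $r$ generators of $I$. Let $R$ be a Cohen-Macaulay local ring of dimension $d$. The ideal $I$ satisfies $\SD_\ell$ if
\[
\depth H_j\geq \min\{d-g,\ d-r+j+\ell\}\qquad\text{for all } j .
\]
The weakest of these conditions, $\SD=\SD_0$, is called \emph{sliding depth}. The ideal is \emph{strongly Cohen-Macaulay} if every nonzero $H_j$ is Cohen-Macaulay. Since these modules have dimension $d-g$, this means that $\SD_\ell$ holds for every $\ell$.

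\smallskip
Huneke \cite{Hu83} proved that $R/J$ is Cohen-Macaulay when $I$ is strongly Cohen-Macaulay and satisfies the condition $G_s$, which bounds its local number of generators. Herzog, Vasconcelos and Villarreal \cite{HVV85} showed that sliding depth and $G_s$ suffice for geometric residual intersections. Huneke and Ulrich asked whether $G_s$ can be dropped \cite[Question~5.7]{HU88}. Hassanzadeh \cite{Ha12} gave a positive answer for arithmetic residual intersections, by a method that he developed further with Na\'eliton \cite{HN16}. Chardin, Na\'eliton and Tran \cite{CNT19} then treated all residual intersections of ideals with $\SD_1$, and determined the canonical module. The case of sliding depth is described in \cite[Introduction]{Ha24} as the last unsolved part of the question; to our knowledge it has remained open.

\smallskip
We give a short proof of the main theorem of \cite{CNT19}, in the following form. Item (i) is stated there with $\SD_1$ in place of $\SD$.

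\begin{theoetoile}[Theorems~\ref{thmCM} and~\ref{thmCan}]
Let $R$ be a Cohen-Macaulay local ring, $I$ an ideal of height $g$ and $J=\ia:I$ an $s$-residual intersection of $I$.
\begin{enumerate}
\item[\rm (i)] If $I$ satisfies $\SD$, then $R/J$ is Cohen-Macaulay of codimension $s$.
\end{enumerate}
Assume also that $R$ has a canonical module $\omega$ and that $\Tor_1^R(R/I,\omega)=0$.
\begin{enumerate}
\item[\rm (ii)] If $I$ satisfies $\SD_2$, then $\omega_{R/J}\simeq \Sym_R^{s-g+1}(I/\ia)\otimes_R\omega$.
\item[\rm (iii)] If $I$ is strongly Cohen-Macaulay and $1\leq k\leq s-g$, then $\Sym^k_R(I/\ia)$ is Cohen-Macaulay of codimension $s$, with canonical module $\Sym_R^{s-g+1-k}(I/\ia)\otimes_R\omega$.
\end{enumerate}
\end{theoetoile}

Sliding depth is not enough for (ii), see \cite[Example~4.10]{CNT19}. The perfect pairings and the Gorenstein algebra obtained in \cite[Theorems~6.2 and~6.7]{CNT19} follow from the statement above, and we derive them in Theorem~\ref{thmPair}. Related dualities, under conditions on the local number of generators, are due to Eisenbud and Ulrich \cite{EU19}.

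\smallskip
The proof in \cite{CNT19} starts from the complexes of \cite{Ha12,HN16}, which are extracted from a \v Cech spectral sequence, and from the acyclicity theorem for them. One of these complexes resolves an auxiliary Cohen-Macaulay ideal contained in $J$, the disguised residual intersection. Equality with $J$ is obtained by passing to height two and computing the canonical module, through a duality for Koszul cycles and further spectral sequences. Bou\c{c}a and Hassanzadeh \cite{BoH19} later found generators of the auxiliary ideal; their proof that it equals $J$ under $\SD_1$ relies on the same duality.

\smallskip
Our proof uses no spectral sequence, no local cohomology and no auxiliary ideal. The idea is to list the generators of $\ia$ among those of $I$. The Koszul boundaries of $I$ are then filtered by those of $\ia$, and $R/J$ is the top quotient of one of them. Item (i) follows by a descending induction, with no duality at all. The outside results that we need are textbook facts on depth, Koszul complexes and canonical modules.

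\smallskip
Several ingredients have precedents. Lemma~\ref{lemDepth} is the version for boundaries of \cite[Proposition~2.5]{Ha12}. Proposition~\ref{proA} is close to a result of \cite[Section~5]{HN16}, where sliding depth is shown to pass from $I$ to $\ia$ when $\depth R/I\geq d-s$, by means of the complexes just mentioned. The complexes of Section~\ref{sec4} are a smaller, explicit substitute for those of \cite{HN16}. Their differential is that of the approximation complexes \cite{HSV83}, and their shape is that of the Buchsbaum-Eisenbud family \cite[A2.6]{Ei95}, whose relevance here was brought out in \cite{BoH19}. The plan of computing canonical modules by dualizing the last map of such a complex comes from \cite{CNT19}.

\smallskip
In Section~\ref{sec2} we fix the notation and prove two lemmas on Koszul boundaries. Section~\ref{sec3} contains the proof of (i). In Section~\ref{sec4} we define the complexes $\LL^k$ and establish their acyclicity and duality. Section~\ref{sec5} deduces (ii), (iii) and the perfect pairings.

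\section{Koszul boundaries and sliding depth}\label{sec2}

This section sets up the Koszul complex used in the whole paper. We bound the depth of its boundaries, and describe them outside $V(J)$.

\smallskip
From now on $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$, $I$ is an ideal of height $g$, and $J=\ia:I$ is an $s$-residual intersection of $I$. Tensor products are over $R$, and the zero module has infinite depth. Let $0\to M'\to M\to M''\to 0$ be an exact sequence of finitely generated modules. The \emph{depth lemma} \cite[Proposition~1.2.9]{BH98} says that
\begin{align*}
\depth M&\geq\min\{\depth M',\depth M''\},\\
\depth M'&\geq\min\{\depth M,\depth M''+1\},\\
\depth M''&\geq\min\{\depth M,\depth M'-1\}.
\end{align*}
A nonzero submodule of $M$ has dimension at least $\depth M$ \cite[Proposition~1.2.13]{BH98}. As $\dim R/J\leq d-s$, it follows that
\begin{equation}\label{eqSupp}
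\text{if $\depth M>d-s$, every submodule of $M$ supported in $V(J)$ is zero.}
\end{equation}

Choose generators $\ba=a_1,\ldots,a_s$ of $\ia$ and $\ff=f_1,\ldots,f_n$ of $I$, and put $r=s+n$. Let $K$ be the Koszul complex of the sequence $(\ba,\ff)$, which also generates $I$. It is the exterior algebra on $x_1,\ldots,x_s,e_1,\ldots,e_n$, with $\partial x_i=a_i$ and $\partial e_l=f_l$. We write $H_j$ for its homology, $B_j=\partial K_{j+1}$ for its boundaries, and $B=\bigoplus_jB_j$. Thus $B_0=I$, and $B_j=0$ unless $0\leq j<r$.

The $x_i$ generate the Koszul complex $K(\ba)\subset K$. Its boundaries are denoted by $B_q(\ba)$, so that $B_0(\ba)=\ia$ and $B_s(\ba)=0$. If $E$ is the subalgebra generated by the $e_l$, then $K=E\otimes K(\ba)$ as graded modules.

Adjoining a redundant generator replaces $H_j$ by $H_j\oplus H_{j-1}$ and raises the number of generators by one. Hence $\SD_\ell$ does not depend on the generators of $I$, and we may read it on $K$.

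\begin{lem}\label{lemDepth}
Suppose that $I$ satisfies $\SD_\ell$, and that $\ell=0$ or $g=0$. Then, for all $j$,
\[
\depth K_j/B_j\geq\min\{d,\,d-r+j+\ell\},\qquad \depth B_j\geq\min\{d,\,d-r+j+\ell+1\}.
\]
\end{lem}

\begin{proof}
In both cases $\depth H_j\geq\min\{d,d-r+j+\ell\}$; when $\ell=0$, this is because $H_j=0$ for $j>r-g$. Now use induction on $j$, starting from $B_{-1}=0$, and apply the depth lemma to
\[
0\to H_j\to K_j/B_j\to B_{j-1}\to 0\qquad\text{and}\qquad 0\to B_j\to K_j\to K_j/B_j\to 0.\qedhere
\]
\end{proof}

\begin{lem}\label{lemSplit}
After localizing at a prime $\p\notin V(J)$, there are cycles $e'_l\in e_l+K_1(\ba)$, for $1\leq l\leq n$. If $E'$ is the exterior algebra that they generate, then
\[
K=\bigoplus_q E'\otimes K_q(\ba)\qquad\text{and}\qquad B=\bigoplus_q E'\otimes B_q(\ba).
\]
\end{lem}

\begin{proof}
Since $I_\p=\ia_\p$, we can write $f_l=\sum_i c_{li}a_i$ and set $e'_l=e_l-\sum_ic_{li}x_i$. The $x_i$ and the $e'_l$ form a basis of $K_1$, and $\partial$ vanishes on $E'$.
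\end{proof}

\section{Cohen-Macaulayness of residual intersections}\label{sec3}

We now prove that sliding depth forces $R/J$ to be Cohen-Macaulay. We filter $K$ by the degree in the variables $x_i$:
\[
K=F^0\supset F^1\supset\cdots\supset F^{s+1}=0,\qquad F^q=\bigoplus_{p\geq q}E\otimes K_p(\ba).
\]
For a submodule $N\subset K$, let $\ini_q(N)$ be the projection of $N\cap F^q$ to $E\otimes K_q(\ba)$. These modules are the successive quotients of the filtration of $N$ by the $N\cap F^q$, and their formation commutes with localization. If $v\in E$ is homogeneous and $u\in K_{q+1}(\ba)$, then $\partial(vu)\equiv\pm v\,\partial u$ modulo $F^{q+1}$. Therefore
\begin{equation}\label{eqIn}
E\otimes B_q(\ba)\ \subset\ \ini_q(\partial F^1)\ \subset\ \ini_q(B)\qquad\text{for all } q\geq 0.
\end{equation}

\begin{lem}\label{lemIn}
Let $1\leq q\leq s$. If $\depth B_q(\ba)\geq d-s+q+1$, then $\ini_q(B)=E\otimes B_q(\ba)$.
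\end{lem}

\begin{proof}
Localize first at a prime outside $V(J)$ and use Lemma~\ref{lemSplit}. As $F^q$ is the ideal generated by $K_q(\ba)$, we have $F^q=\bigoplus_{p\geq q}E'\otimes K_p(\ba)$, and so $B\cap F^q=\bigoplus_{p\geq q}E'\otimes B_p(\ba)$. Since $e'_l\equiv e_l$ modulo $F^1$, the projection of this module is $E\otimes B_q(\ba)$.

Back over $R$, this shows that $\ini_q(B)/(E\otimes B_q(\ba))$ is supported in $V(J)$. It is a submodule of $E\otimes (K_q(\ba)/B_q(\ba))$, which has depth at least $d-s+q>d-s$ by the depth lemma. It vanishes by \eqref{eqSupp}.
\end{proof}

\begin{pro}\label{proA}
If $I$ satisfies $\SD$, then $\depth B_q(\ba)\geq d-s+q+1$ for $0\leq q\leq s$.
\end{pro}

\begin{proof}
We use descending induction on $q$, starting from $B_s(\ba)=0$. Let $0\leq q<s$. Because $E_i=0$ for $i>n$, we have $K_{n+q}\subset F^q$ and $K_{n+q+1}\subset F^{q+1}$. Hence the projection of $B_{n+q}=\partial K_{n+q+1}$ to $E_n\otimes K_q(\ba)$ is exactly $E_n\otimes B_q(\ba)\simeq B_q(\ba)$, and the sequence
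\[
0\longrightarrow B_{n+q}\cap F^{q+1}\longrightarrow B_{n+q}\longrightarrow B_q(\ba)\longrightarrow 0
\]
is exact. By the induction hypothesis and Lemma~\ref{lemIn}, the left term has a filtration with quotients $E_{n+q-p}\otimes B_p(\ba)$, $q<p\leq s$, so its depth is at least $d-s+q+2$. The middle term has depth at least $d-s+q+1$ by Lemma~\ref{lemDepth}. The depth lemma concludes.
\end{proof}

\begin{theo}\label{thmCM}
If $I$ satisfies $\SD$, then $R/J$ is Cohen-Macaulay of dimension $d-s$. Moreover, $R/J\simeq B_{n-1}/\partial(F^1\cap K_n)$.
\end{theo}

\begin{proof}
Let $\pi:K\to K(\ff;R/\ia)$ be the surjection of complexes with kernel $\ia E\oplus F^1$, and put $N=B\cap\Ker\pi$. The module $\pi(B_{n-1})$ is generated by the boundary of $e_1\cdots e_n$, whose coordinates are the classes of the $\pm f_l$ in $R/\ia$. The annihilator of this element is $\ia:I=J$. So we have an exact sequence
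\begin{equation}\label{eqMain}
0\longrightarrow N_{n-1}\longrightarrow B_{n-1}\longrightarrow R/J\longrightarrow 0.
\end{equation}
Clearly $\partial F^1\subset N\subset B$ and $\ini_0(N)\subset\ia E=E\otimes B_0(\ba)$. With \eqref{eqIn}, Lemma~\ref{lemIn} and Proposition~\ref{proA}, this gives
\[
\ini_q(\partial F^1)=\ini_q(N)=E\otimes B_q(\ba)\qquad\text{for all } q\geq 0 .
\]
It follows that $N=\partial F^1$, which is the second assertion. It also follows, by Proposition~\ref{proA}, that $\depth N_{n-1}\geq d-s+1$. As $\depth B_{n-1}\geq d-s$ by Lemma~\ref{lemDepth}, the sequence \eqref{eqMain} yields $\depth R/J\geq d-s\geq\dim R/J$.
\end{proof}

The next remark is not used in the sequel.

\begin{rem}
Bou\c{c}a and Hassanzadeh define an ideal $\Kitt(\ia,I)\subset R\simeq K_r$. With our generators, it is the part of degree $r$ of the subalgebra of $K$ generated by the cycles and the $x_i$. They prove that it is independent of the generators, is contained in $J$, and equals the disguised residual intersection \cite[Theorem~1.1]{BoH19}. Assume $\SD$ and let $y\in J$. Then $\partial(ye_1\cdots e_n)\in N=\partial F^1$, so there is a cycle $z\in K_n$ congruent to $ye_1\cdots e_n$ modulo $F^1$. Multiplying $z$ by $x_1\cdots x_s$ shows that $y\in\Kitt(\ia,I)$. Hence $J=\Kitt(\ia,I)$ under sliding depth, which proves \cite[Conjecture~5.9]{HN16}.
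\end{rem}

\section{Residual complexes of Koszul boundaries}\label{sec4}

In this section we assemble the modules $B_j$ into complexes that resolve $R/J$ and the first symmetric powers of $I/\ia$, and we dualize them.

\smallskip
For $1\leq l\leq n$, let $\iota_l$ be the antiderivation of $K$ that sends $e_l$ to $1$ and the other generators to $0$. The $\iota_l$ have square zero, and they anticommute with each other and with $\partial$. So, for any module $M$, they act on the boundaries $B_j^M$ of $K\otimes M$. Let $S=R[T_1,\ldots,T_n]$, with graded pieces $S_m$, and put $S_m^*=\Hom_R(S_m,R)$. The transpose $S_m^*\to S_{m-1}^*$ of multiplication by $T_l$ is again written $T_l$.

\begin{defi}
For $0\leq k\leq s+1$, the complex $\LL^k(M)$ has terms
\[
\LL^k(M)_i=\begin{cases} B_i^M\otimes S_{k-1-i}&\text{if } 0\leq i<k,\\[2pt] B^M_{n+i-1}\otimes S^*_{i-k}&\text{if } i\geq k.\end{cases}
\]
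Its differential is $\sum_l\iota_l\otimes T_l$, except at the junction $B^M_{n+k-1}\to B^M_{k-1}$ (for $k\geq 1$), where it is $\iota=\iota_1\cdots\iota_n$. We write $\LL^k$ for $\LL^k(R)$.
\end{defi}

This is a complex because the $T_l$ commute and $\iota\iota_l=\iota_l\iota=0$. Its terms vanish for $i>s$. For instance, $\LL^0$ is
\[
0\longrightarrow B_{r-1}\otimes S_s^*\longrightarrow\cdots\longrightarrow B_n\otimes S_1^*\longrightarrow B_{n-1}\longrightarrow 0 .
\]

\begin{lem}\label{lemH0}
\begin{enumerate}
\item[\rm (i)] If $I$ satisfies $\SD$, then $H_0(\LL^0)\simeq R/J$.
\item[\rm (ii)] If $k\geq 1$ and $\Tor_1^R(R/I,M)=0$, then $H_0(\LL^k(M))\simeq\Sym^k_R(I/\ia)\otimes M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The module $\sum_l\iota_l(K_{n+1})$ is spanned by the monomials of degree $n$ that omit some $e_l$, so it equals $F^1\cap K_n$. Hence $\sum_l\iota_l(B_n)=\partial(F^1\cap K_n)$, and Theorem~\ref{thmCM} applies.

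(ii) The natural map $\LL^k\otimes M\to\LL^k(M)$ is onto. It is bijective in degree $0$, since $I\otimes M\simeq IM$. It therefore induces an isomorphism on $H_0$, and we may take $M=R$.

For $k=1$, we have $\iota(K_{n+1})=K_1(\ba)$, so $\iota(B_n)=\ia$ and $H_0(\LL^1)=I/\ia$. For $k\geq2$ and $u\in S_{k-2}$, the differential $B_1\otimes S_{k-2}\to I\otimes S_{k-1}$ kills $\partial(x_ix_j)\otimes u$, and acts on the other generators by
\[
\partial(x_ie_l)\otimes u\mapsto a_i\otimes T_lu,\qquad \partial(e_le_m)\otimes u\mapsto f_l\otimes T_mu-f_m\otimes T_lu .
\]
The elements of the first kind cut $I\otimes S_{k-1}$ down to $(I/\ia)\otimes S_{k-1}$. Write $I/\ia=S_1/U$, with $T_l$ mapping to the class of $f_l$. The quotient of $S_1\otimes S_{k-1}$ by the elements $T_l\otimes T_mu-T_m\otimes T_lu$ is $S_k$. So $H_0(\LL^k)\simeq S_k/US_{k-1}=\Sym_R^k(I/\ia)$.
\end{proof}

\begin{lem}\label{lemExact}
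The homology of $\LL^k$ is supported in $V(J)$.
\end{lem}

\begin{proof}
Localize at a prime outside $V(J)$. By Lemma~\ref{lemSplit}, $B=\bigoplus_qE'\otimes B_q(\ba)$. The $\iota_l$ act only on the factor $E'$, as the contractions dual to the $e'_l$. Thus $\LL^k=\bigoplus_{q\geq 0}C^q\otimes B_q(\ba)$, where $C^q$ is a complex of free modules with terms
\[
C^q_i=E'_{i-q}\otimes S_{k-1-i}\quad(0\leq i<k),\qquad C^q_i=E'_{n+i-1-q}\otimes S^*_{i-k}\quad(i\geq k).
\]
Put $m=k-1-q$. If $m>0$, only the first family of terms occurs, and $C^q$ is the strand of degree $m$ of the Koszul complex of $T_1,\ldots,T_n$ over $S$. If $m<0$, only the second family occurs, and $C^q$ is, up to signs, the dual of the strand of degree $-m$. If $m=0$, then $C^q$ is the isomorphism $\iota:E'_n\to E'_0$. In each case $C^q$ is split exact.
\end{proof}

Suppose now that $R$ has a canonical module $\omega$, and write $M^\dagger=\Hom_R(M,\omega)$. Recall that $\Ext^j_R(M,\omega)=0$ for $j>d-\depth M$ \cite[Corollary~3.5.11]{BH98}.

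\begin{lem}\label{lemDual}
If $\depth K_j/B_j\geq d$, then $B_j^\dagger\simeq B^\omega_{r-1-j}$. Under these isomorphisms, the transposes of $\iota_l$ and $\iota$ are $\pm\iota_l$ and $\pm\iota$, with signs independent of $l$.
\end{lem}

\begin{proof}
The product $K_j\times K_{r-j}\to K_r\simeq R$ identifies $K_j^\dagger$ with $K_{r-j}\otimes\omega$. Let $D$ be $\partial$ or one of the $\iota_l$. For $u\in K_i$ and $v\in K_{r+1-i}$ we have $uv=0$, hence $D(u)v=(-1)^{i+1}uD(v)$. So the transpose of $D$ is $D$, up to a sign that depends only on the degree.

Since $\Ext^1_R(K_j/B_j,\omega)=0$, the factorization $K_{j+1}\twoheadrightarrow B_j\hookrightarrow K_j$ of $\partial$ dualizes to $K_j^\dagger\twoheadrightarrow B_j^\dagger\hookrightarrow K_{j+1}^\dagger$. This identifies $B_j^\dagger$ with the image of $\partial:K_{r-j}\otimes\omega\to K_{r-1-j}\otimes\omega$. The last assertion holds because the $\iota_l$ anticommute with $\partial$ and with each other.
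\end{proof}

\begin{pro}\label{proDual}
Let $g=0$ and $0\leq k\leq s$. Suppose that $k=0$ and $I$ satisfies $\SD_2$, or that $I$ is strongly Cohen-Macaulay. Then $\LL^k$ is acyclic, $\depth H_0(\LL^k)\geq d-s$, and
\[
\Ext_R^s(H_0(\LL^k),\omega)\simeq H_0(\LL^{s+1-k}(\omega)).
\]
\end{pro}

\begin{proof}
Write $L_i$ for the terms of $\LL^k$, and $\Omega_i=\coker(L_{i+1}\to L_i)$. Thus $\Omega_s=L_s$ and $\Omega_0=H_0(\LL^k)$. Under either hypothesis, Lemma~\ref{lemDepth} gives
\begin{equation}\label{eqL}
\depth L_i\geq\min\{d,\,d-s+i+2\}.
\end{equation}
It also gives $\depth K_j/B_j\geq d$ whenever $B_j$ occurs in $L_s$ or $L_{s-1}$; for $k=0$, the relevant values are $j=r-1$ and $j=r-2$.

As in the acyclicity lemma of Peskine and Szpiro \cite{PS73}, we show by descending induction that $\depth\Omega_i\geq d-s+i$. This holds for $i=s$. If it holds for some $i\geq1$, then the submodule $H_i(\LL^k)$ of $\Omega_i$ is zero, by Lemma~\ref{lemExact} and \eqref{eqSupp}. So
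\begin{equation}\label{eqOmega}
0\longrightarrow\Omega_i\longrightarrow L_{i-1}\longrightarrow\Omega_{i-1}\longrightarrow 0
\end{equation}
is exact, and the depth lemma gives the bound for $\Omega_{i-1}$. This proves the first two assertions.

By \eqref{eqL}, $\Ext^j_R(L_i,\omega)=0$ for $j\geq\max\{1,s-i-1\}$. For $s\geq1$, the sequences \eqref{eqOmega} therefore give
\[
\Ext^s_R(\Omega_0,\omega)\simeq\Ext_R^{s-1}(\Omega_1,\omega)\simeq\cdots\simeq\Ext^1_R(\Omega_{s-1},\omega)\simeq\coker(L_{s-1}^\dagger\to L_s^\dagger).
\]
For $s=0$ the two ends are equal, as $L_{-1}=0$. By Lemma~\ref{lemDual}, the map $L_{s-1}^\dagger\to L_s^\dagger$ is, up to sign,
\begin{align*}
\textstyle\sum_l\iota_l\otimes T_l&:\ B_1^\omega\otimes S_{s-k-1}\longrightarrow B_0^\omega\otimes S_{s-k}&&\text{if } k<s,\\
\iota&:\ B_n^\omega\longrightarrow B_0^\omega&&\text{if } k=s
\end{align*}
(note that $B_n^\omega=0$ if $s=0$). In both cases this is the map $\LL^{s+1-k}(\omega)_1\to\LL^{s+1-k}(\omega)_0$.
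\end{proof}

\section{Canonical module and duality for residual intersections}\label{sec5}

It remains to translate Proposition~\ref{proDual}, after a reduction to height zero. The canonical module of a Cohen-Macaulay module $M$ of codimension $c$ is $\omega_M=\Ext^c_R(M,\omega)$. It can equally be computed over any Cohen-Macaulay quotient of $R$ over which $M$ is a module. We set $t=s-g+1$ and $A=\Sym_{R/J}(I/\ia)$, so that $A_0=R/J$ and $A_k=\Sym^k_R(I/\ia)$ for $k\geq1$. Since $I\neq\ia$, the ring $A/\m A$ is a polynomial ring over $R/\m$ in at least one variable. In particular, no $A_k$ is zero.

\begin{theo}\label{thmCan}
Assume that $R$ has a canonical module $\omega$ and that $\Tor_1^R(R/I,\omega)=0$.
\begin{enumerate}
\item[\rm (i)] If $I$ satisfies $\SD_2$, then $\omega_{R/J}\simeq A_t\otimes\omega$.
\item[\rm (ii)] If $I$ is strongly Cohen-Macaulay and $1\leq k\leq t-1$, then $A_k$ is Cohen-Macaulay of dimension $d-s$ and $\omega_{A_k}\simeq A_{t-k}\otimes\omega$.
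\end{enumerate}
\end{theo}

\begin{proof}
We first factor out a regular sequence, as in \cite[Lemma~3.5]{HVV85}. Since $IJ\subset\ia\subset I$, the ideal $\ia$ has height $g$. By prime avoidance \cite[Theorem~124]{Ka74}, we may add to each of $a_1,\ldots,a_g$ in turn a combination of the later $a_i$, so that $a_1,\ldots,a_g$ becomes a regular sequence. Let $\overline R$ be the quotient of $R$ by this sequence.

The Koszul homology of $(a_{g+1},\ldots,a_s,\ff)$ over $\overline R$ is that of $K$. Passing to $\overline R$ lowers each of $d$, $r$, $s$, $g$ by $g$, so it preserves $t$, $d-s$ and the conditions $\SD_\ell$. The ideal $J\overline R=\ia\overline R:I\overline R$ is an $(s-g)$-residual intersection, and $\overline R$ has canonical module $\overline\omega=\omega\otimes\overline R$. The modules $A_k$ and $A_k\otimes\omega$ are unchanged. Finally, the sequence is $\omega$-regular, so a free resolution of $\omega$ reduces to one of $\overline\omega$, and $\Tor_1^{\overline R}(R/I,\overline\omega)\simeq\Tor_1^R(R/I,\omega)=0$.

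We may thus assume $g=0$, that is, $t=s+1$. Take $k=0$ in case (i). By Lemma~\ref{lemH0}, $H_0(\LL^k)\simeq A_k$ and $H_0(\LL^{t-k}(\omega))\simeq A_{t-k}\otimes\omega$. Proposition~\ref{proDual} now says that $\depth A_k\geq d-s$ and $\Ext^s_R(A_k,\omega)\simeq A_{t-k}\otimes\omega$. As $A_k$ is nonzero and killed by $J$, it is Cohen-Macaulay of dimension $d-s$.
\end{proof}

We end with the duality statements. The argument showing that the pairing is given by multiplication is that of \cite[Lemmas~6.5 and~6.6]{CNT19}; we include it for completeness.

\begin{theo}\label{thmPair}
Assume that $I$ is strongly Cohen-Macaulay, that $R$ has a canonical module $\omega$, and that $\Tor_1^R(R/I,\omega)=0$.
\begin{enumerate}
\item[\rm (i)] For $1\leq k\leq t-1$, the multiplication $(A_k\otimes\omega)\otimes A_{t-k}\to A_t\otimes\omega$ is a perfect pairing.
\item[\rm (ii)] Let $R$ be Gorenstein and $0\leq k\leq t$. Then $A_k$ is a faithful Cohen-Macaulay $R/J$-module, and the multiplication $A_k\otimes A_{t-k}\to A_t\simeq\omega_{R/J}$ is a perfect pairing. Moreover, the ring $\overline A=A/A_{>t}$ is Gorenstein.
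\end{enumerate}
\end{theo}

\begin{proof}
(i) Put $W=A_t\otimes\omega\simeq\omega_{R/J}$, and let $\psi:A_k\otimes\omega\to\Hom_R(A_{t-k},W)$ be the map given by multiplication. Its target is $\omega_{A_{t-k}}$, which is isomorphic to its source by Theorem~\ref{thmCan}. Pick $u\in A_{t-k}\setminus\m A_{t-k}$. The module $(A/\m A)\otimes\omega$ is free over the domain $A/\m A$. So if $y\in A_k\otimes\omega$ is nonzero modulo $\m$, then $uy\notin\m W$, and therefore $\psi(y)\notin\m\Hom_R(A_{t-k},W)$.

Thus $\psi\otimes R/\m$ is an injective map between vector spaces of the same finite dimension. By Nakayama's lemma $\psi$ is onto, and a surjection between isomorphic finitely generated modules is bijective. The other adjoint map is the biduality map of $A_{t-k}$ with respect to $W$, followed by $\Hom_R(\psi,W)$. It is bijective because $A_{t-k}$ is a maximal Cohen-Macaulay $R/J$-module \cite[Theorem~3.3.10]{BH98}.

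(ii) Here $\omega\simeq R$, so $A_t\simeq\omega_{R/J}$. This is a maximal Cohen-Macaulay $R/J$-module with endomorphism ring $R/J$. Together with Theorems~\ref{thmCM} and~\ref{thmCan} and item (i), this gives the Cohen-Macaulayness and the perfect pairings for all $0\leq k\leq t$. Each $A_k$ is faithful, because $A_t=A_kA_{t-k}$ is.

Finally, $\overline A$ is a local ring, and it is finite and maximal Cohen-Macaulay over $R/J$. Its canonical module is $\Hom_{R/J}(\overline A,A_t)$. The perfect pairings say that this $\overline A$-module is free, with basis the projection $\overline A\to A_t$. Hence $\overline A$ is Gorenstein \cite[Theorem~3.3.7]{BH98}.
\end{proof}

\end{document}
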